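\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\exch}{\leftrightarrow}

\begin{document}

\title{Two Friends Are Enough:\\ A Short Proof of Pareto Envy-Free Dorm Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $2m$ students are to live in $m$ double dorms. Each student has her own values for the dorms, and some pairs of students are friends. Gan, Li, and Li proved that a \emph{Pareto envy-free} assignment always exists and can be found in polynomial time: no student would gain both a better dorm and a better mate by taking another's place. Their proof combines the Gallai--Edmonds structure theorem, Hall's theorem, and a four-case loop that searches for tight sets. We give a short elementary proof of the full theorem that needs none of these. It starts from a maximum matching, breaks up matched pairs by a single greedy rule, and finishes with the pigeonhole principle and induction.
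\end{abstract}

\section{Introduction}

A student who is given a poor dorm may put up with it if she lives with a friend. One who lives with a stranger may put up with that if her dorm is good. The complaint that a housing office cannot answer comes from a student who lives with a stranger while somebody else shares a better dorm with one of her friends. \citet{GLL23} call an assignment with no such complaint \emph{Pareto envy-free (PEF)}. Their main theorem says that, with double dorms and mutual friendships, the office can always find one efficiently. In this paper we give a simpler proof of that theorem.

\subsection{Main Results}

We prove that every dorm sharing instance with capacity $2$ has a PEF assignment that can be computed in polynomial time (Theorem~\ref{thm:main}). The friendship graph and the values are arbitrary, and ties are allowed.

The proof keeps a set $L$ of agents who may end up living with a stranger. Initially these are the agents missed by a maximum matching. There is one rule for enlarging the set: \emph{if a matched agent has two friends in $L$, release her partner into $L$.} This rule preserves the property that any two agents of $L$ can be left out of a maximum matching together, and it supplies all the graph structure we need. The second ingredient is a stronger induction hypothesis, which asks that as many dorms as possible hold two friends.

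The existence proof uses no outside result. For the running time we use the fact that a maximum matching can be found in polynomial time, and we explain afterwards how to avoid even that.

\subsection{Organization of the Paper}

Section~\ref{sec:related} compares our proof with earlier work. Section~\ref{sec:model} fixes the definitions, and Section~\ref{sec:proof} contains the algorithm and the proof. Section~\ref{sec:conclusion} closes with a brief discussion.

\section{Related Work}
\label{sec:related}

\paragraph{The Original Proof}
The model and the theorem are due to \citet{GLL23} (Theorem~5.6 of the arXiv version); a preliminary version of their paper is by \citet{LL20}. We know of no proof by a different method. Their algorithm uses the Gallai--Edmonds decomposition to reduce the problem to a bipartite graph. It then repeatedly applies one of four assignment rules, and each rule is shown to preserve Hall's condition. Two of the rules need a set for which that condition is tight or has slack one, and a further argument shows how to find such sets efficiently.

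We take three ideas from that work. The first is the description of PEF in Proposition~\ref{prop:content}. The second is to protect an unmatched agent by giving her least preferred dorms to the matched pairs near her. The third is to use the pigeonhole principle to find two agents with a common favorite dorm. Our contribution is the release rule and the induction built on it. Together they replace the decomposition, Hall's theorem, the four-case analysis, and the search for tight sets.

\paragraph{Matching Theory}
Enlarging a matching along an augmenting path is classical \citep{Berge57}, and we need only paths with one or three edges. The release rule resembles the growth of an alternating forest in the algorithm of \citet{Edmonds65}. There a matched edge is absorbed as soon as it has one neighbor among the outer vertices. We wait for two, and as a result never have to handle a blossom. By Hall's theorem, our invariant (Lemma~\ref{lem:structure}(b)) says that a certain bipartite graph has \emph{surplus} at least two \citep{LP86}. This is also the condition in the fourth case of \citet{GLL23}. We obtain the invariant by construction and do not use this equivalence.

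\paragraph{Rooms and Roommates}
Preferences over both rooms and roommates were studied earlier by \citet{Chan16}. More recent work considers welfare and strategyproofness \citep{HNR24} and stability under swaps \citep{LR25}. These papers pursue objectives other than PEF.

\section{Dorm Sharing Model}
\label{sec:model}

An instance consists of $m$ dorms of capacity $c=2$, a set $N$ of $n=2m$ agents, a value $v_{ir}\ge 0$ of each agent $i$ for each dorm $r$, and a simple undirected graph $G=(N,E)$. Adjacent agents are \emph{friends}.

An \emph{assignment} $X$ places two agents in each dorm. Write $r_i$ for the dorm of agent $i$ in $X$. Her internal value is $v_i(X)=v_{ir_i}$. Her external value $e_i(X)$ is $1$ if she lives with a friend and $0$ otherwise. Let $X^{i\exch j}$ be the assignment obtained from $X$ by exchanging the places of $i$ and $j$.

\begin{definition}[\bf PEF assignment]
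An assignment $X$ is \emph{Pareto envy-free} if there are no agents $i,j$ with both $v_i(X^{i\exch j})>v_i(X)$ and $e_i(X^{i\exch j})>e_i(X)$.
\end{definition}

Call an agent $i$ \emph{content} if she lives with a friend, or if $v_{ir_i}\ge v_{ir_j}$ for every friend $j$ of hers.

\begin{proposition}
\label{prop:content}
An assignment in which every agent is content is PEF.
\end{proposition}

\begin{proof}
If $e_i(X^{i\exch j})>e_i(X)$, then $i$ does not live with a friend in $X$, and the exchange moves her into a friend's dorm. Since she is content, she values that dorm no more than her own.
\end{proof}

\section{PEF Dorm Assignment for \texorpdfstring{$c=2$}{c=2}}
\label{sec:proof}

A \emph{matching} is a set of disjoint pairs of friends, and $\nu(G)$ denotes the size of a maximum matching of $G$. For disjoint sets $A,B\subseteq N$, we say that $A$ \emph{can be matched into} $B$ if the agents of $A$ can be paired with distinct friends in $B$. A \emph{friend of a pair} is a friend of at least one of its two members. A dorm is \emph{free} if it has not yet been assigned.

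It is natural to let the pairs of a maximum matching live together. The following example shows why some pairs may have to be broken up.

\begin{example}
There are two dorms and four agents. Agent $a$ is a friend of $b$, $x$, and $y$, and there are no other friendships. Agent $x$ strictly prefers dorm~$1$, and $y$ strictly prefers dorm~$2$. If $a$ lives with $b$, then one of $x,y$ is not content. But $a$ can live with any of her three friends, and two of the three have a common favorite dorm. Giving it to those two makes everyone content.
\end{example}

Algorithm~\ref{alg:main} applies this idea repeatedly. Lemma~\ref{lem:structure} describes the sets it builds, and Lemma~\ref{lem:correct} shows that it is correct.

\begin{algorithm}[ht]
\caption{Compute a PEF assignment to double dorms.\label{alg:main}}
\begin{enumerate}[leftmargin=*,rightmargin=2em,itemsep=3pt]
\item Compute a maximum matching $P$ of $G$. If it covers every agent, assign its pairs to the dorms arbitrarily and stop. Otherwise, let $L$ be the set of uncovered agents and let $A=\emptyset$.

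\item While some pair $\{a,b\}\in P$ has a member $a$ with at least two friends in $L$, remove the pair from $P$, add $a$ to $A$, and add $b$ to $L$.

\item Take the pairs left in $P$ one at a time. If the pair has a friend $i\in L$, give the pair a free dorm that $i$ values least. Otherwise, give it any free dorm.

\item Let each agent in $L$ name one free dorm that she values most. Choose two agents $x,y\in L$ who name the same dorm, and assign them to it.

\item Recurse on the free dorms and the subgraph $G'$ induced by $(A\cup L)\setminus\{x,y\}$.
\end{enumerate}
\end{algorithm}

Throughout Step 2, the sets $A$ and $L$ partition the agents not covered by $P$.

\begin{lemma}
\label{lem:structure}
At the end of Step 2, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $|P|+|A|=\nu(G)$ and $|L|>|A|$.
\item For all distinct $x,y\in L$, the set $A$ can be matched into $L\setminus\{x,y\}$.
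\item No two agents in $L$ are friends, and each pair in $P$ has at most one friend in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds after Step 1, and an iteration of Step 2 changes neither $|P|+|A|$ nor $|L|-|A|$.

(b) This is trivial when $A=\emptyset$. Suppose that it holds for $A$ and $L$, and that the next iteration adds $a$ and $b$. Take distinct $x,y\in L\cup\{b\}$. If $b\notin\{x,y\}$, match $A$ into $L\setminus\{x,y\}$ and match $a$ to $b$. Otherwise, say $y=b$. Since $a$ has two friends in $L$, she has a friend $z\in L\setminus\{x\}$. Match $A$ into $L\setminus\{x,z\}$ and match $a$ to $z$.

(c) Take distinct $x,y\in L$. By (a) and (b), $P$ extends to a maximum matching that misses both $x$ and $y$. They are not friends, since otherwise we could add $\{x,y\}$ to this matching. Suppose that both are friends of a pair $\{a,b\}\in P$. As Step 2 has ended, they are not friends of the same member, so we may assume that $\{x,a\},\{b,y\}\in E$. Replacing $\{a,b\}$ by these two edges enlarges the maximum matching, a contradiction.
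\end{proof}

\begin{lemma}
\label{lem:correct}
Algorithm~\ref{alg:main} returns an assignment in which every agent is content and $\nu(G)$ dorms each hold two friends.
\end{lemma}

\begin{proof}
We use induction on $m$. The claim is clear if the algorithm stops in Step 1, as it does when $m=0$. Otherwise, $(|A|+|L|)/2$ dorms are free after Step 3. By Lemma~\ref{lem:structure}(a), this number is positive and less than $|L|$, so Step 4 finds $x$ and $y$ by the pigeonhole principle.

By induction, Step 5 forms $\nu(G')$ pairs of friends, and $\nu(G')\ge|A|$ by Lemma~\ref{lem:structure}(b). Each of these disjoint pairs contains an agent of $A$, because no two agents in $L$ are friends. Hence there are exactly $|A|$ such pairs, and \emph{every agent in $A$ lives with a friend}. Together with $P$, this gives $|P|+|A|=\nu(G)$ pairs of friends, and every agent outside $L$ is content.

Now let $i\in L$ be an agent who does not live with a friend, and let $j$ be any friend of hers. Then $j\notin L$, and we check that $v_{ir_i}\ge v_{ir_j}$.
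\begin{itemize}[itemsep=0pt]
\item If $j$ is in a pair of $P$, then $i$ is the only friend of that pair in $L$, by Lemma~\ref{lem:structure}(c). So Step 3 gave $j$ a free dorm that $i$ values least, at a time when $r_i$ was still free.
\item If $j\in A$ and $i\in\{x,y\}$, then Step 4 gave $i$ a free dorm that she values most, at a time when $r_j$ was still free.
\item If $j\in A$ and $i\notin\{x,y\}$, then $i$ and $j$ are friends in $G'$, where $i$ is content by induction.
\end{itemize}
Thus $i$ is content as well.
\end{proof}

\begin{theorem}[\citealp{GLL23}]
\label{thm:main}
Every dorm sharing instance with capacity $2$ has a PEF assignment, and one can be computed in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:correct} and Proposition~\ref{prop:content}, Algorithm~\ref{alg:main} returns a PEF assignment. It recurses at most $m$ times. In each call, Step 1 computes a maximum matching, which takes polynomial time in any graph \citep{Edmonds65}. Step 2 has at most $m$ iterations, since each removes a pair from $P$. These iterations and Steps 3 and 4 only scan the friendships and the values.
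\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclusion}

We have derived the theorem of Gan, Li, and Li from one greedy rule and an induction. The assignment also maximizes the number of agents who live with a friend. The output of the original algorithm has this property too. Making it part of the induction hypothesis is what lets us use the recursive call without knowing how it pairs up the agents.

Finally, although the proof is already complete, we note that a maximum matching subroutine is only a convenience. Let each call receive a matching to use as $P$ in Step 1, starting with the empty matching, and let $k$ be its size. Parts (a) and (b) of Lemma~\ref{lem:structure} still hold, with $k$ in place of $\nu(G)$. For given $x$ and $y$, the proof of (b) constructs the required matching by going backwards through the iterations of Step 2. If (c) fails, its proof produces a matching of size $k+1$, and we restart the call from that matching. If (c) holds, we continue, and in Step 5 we pass on a matching of $A$ into $L\setminus\{x,y\}$.

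Each restart and each recursive call lowers $m-k$ by exactly one, so there are at most $m$ of them in total. The proof of Lemma~\ref{lem:correct}, now by induction on $m-k$, shows that every agent is content and that at least $k$ dorms hold two friends. Thus the algorithmic part of Theorem~\ref{thm:main} also follows without any outside result.

\begin{thebibliography}{9}

\bibitem[Berge(1957)]{Berge57}
Berge, C. (1957).
Two theorems in graph theory.
\emph{Proceedings of the National Academy of Sciences}, 43(9):842--844.

\bibitem[Chan et~al.(2016)]{Chan16}
Chan, P.~H., Huang, X., Liu, Z., Zhang, C., and Zhang, S. (2016).
Assignment and pricing in roommate market.
In \emph{Proceedings of the 30th AAAI Conference on Artificial Intelligence}.

\bibitem[Edmonds(1965)]{Edmonds65}
Edmonds, J. (1965).
Paths, trees, and flowers.
\emph{Canadian Journal of Mathematics}, 17:449--467.

\bibitem[Gan et~al.(2023)]{GLL23}
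Gan, J., Li, B., and Li, Y. (2023).
Your college dorm and dormmates: Fair resource sharing with externalities.
\emph{Journal of Artificial Intelligence Research}, 77:793--820. arXiv:2012.04522.

\bibitem[Hosseini et~al.(2024)]{HNR24}
Hosseini, H., Narang, S., and Roy, S. (2024).
Strategyproof matching of roommates and rooms.
arXiv:2412.13887.

\bibitem[Leng and Roy(2025)]{LR25}
Leng, J. and Roy, S. (2025).
Algorithms for stable roommate with externalities.
arXiv:2508.14194.

\bibitem[Li and Li(2020)]{LL20}
Li, B. and Li, Y. (2020).
Fair resource sharing and dorm assignment.
In \emph{Proceedings of the 19th International Conference on Autonomous Agents and MultiAgent Systems}.

\bibitem[Lov\'asz and Plummer(1986)]{LP86}
Lov\'asz, L. and Plummer, M.~D. (1986).
\emph{Matching Theory}. North-Holland.

\end{thebibliography}

\end{document}
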